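\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Plane curves with a torsion point in the Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Symmetric matrices of linear forms parametrize plane curves of odd
degree $d$ with a point of order two in the Jacobian. We show that for
$d\geq 7$ no parametrization of this kind exists for points of order
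$n$, unless $n$ is a power of two. For odd $d$ and primes $p\geq5$, we
also show that the variety of points of order $p$ over a general linear
system of codimension greater than $3(d+1)/2$ is of general type. The
Kodaira dimension of the full moduli space is left open.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Dixon \cite{D} says that every smooth plane curve $C$ of
degree $d$ has an equation
\[
\det(x_1M_1+x_2M_2+x_3M_3)=0,
\]
where the $M_i$ are symmetric $d\times d$ matrices. The cokernel of the
matrix is a theta characteristic, and when $d$ is odd, it differs from
$\OO_C(\frac{d-3}{2})$ by a point of order two in the Jacobian. A
component of the space of plane curves with such a point is thus
parametrized by a vector space. Moreover, away from a subset of
codimension two in this vector space, the curve has at most one node.
We call a parametrization with this property \emph{regular} (Definition
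\ref{regular}).

Parametrizations of curves with line bundles by vector spaces are a basic
tool in arithmetic statistics, see for instance \cite{BH}. One would
therefore like to know whether Dixon's construction has an analogue for
points of order $n>2$. This is a question about the variety $Y_n$ of
pairs $(C,\eta)$, where $C\subset\PP^2$ has degree $d$ and $\eta$ is a
line bundle of order $n$ on $C$.

For cubics, the geometry of $Y_n$ is governed by the modular curve
$X_1(n)$. For abstract curves of genus $g$, the corresponding spaces were
studied by Farkas and Ludwig \cite{FL} and by Chiodo, Eisenbud, Farkas and
Schreyer \cite{CEFS}. Following Harris and Mumford \cite{HM}, these
authors compare the canonical class with divisors along which the
cohomology of a bundle twisted by $\eta$ jumps. Their results do not
determine the geometry over the locus of plane curves, which is
unirational and has large codimension. We know of no earlier result on
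our question for large $d$.

In this paper we prove two theorems. Let $p$ be an odd prime, and let $H$
be the pullback to $Y_p$ of the hyperplane class on the projective space
of plane curves. Put
\begin{equation}\label{adp}
\chi_d=\begin{cases}(d^2-1)/8,& d \text{ odd},\\ (d^2-4)/8,& d\text{ even},\end{cases}
\qquad
a(d,p)=12\chi_d\,\frac{p-1}{p+1}-\binom{d+2}{2}.
\end{equation}
Theorem \ref{canonical} says that $K_{Y_p}-a(d,p)H$ is effective as a
$\Q$--Weil divisor class. The number $a(d,p)$ is non-negative except for
the eight pairs
\begin{equation}\label{exceptions}
d\in\{3,4\},\ p\in\{3,5,7\},\qquad\text{and}\qquad d\in\{5,6\},\ p=3.
\end{equation}
In all other cases it follows that there is no regular parametrization of
level divisible by $p$. For cubics the bound is exact, since $X_1(p)$ is
rational for $p\leq7$ and has genus one for $p=11$, where $a(3,11)=0$.

Theorem \ref{extension} concerns a resolution of singularities $\wt Y_p$.
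For $d$ odd and $p\geq5$, we write down a non-zero section of
\[
K_{\wt Y_p}+\tfrac32(d+1)H,
\]
as a product of four theta constants. The evident bound, obtained by
pulling back from projective space, has $\binom{d+2}{2}$ in place of
$\frac32(d+1)$. Our section has to be controlled over all plane curves,
including the non-reduced ones. This is done by comparing it with a form
that becomes regular on Dixon's vector space.

We expect the moduli space of pairs $(C,\eta)$ to be of general type when
$p$ is odd and $d$ is large. We do not prove this, nor even that it is not
unirational. The missing step is to extend the pluricanonical forms given
by Theorem \ref{canonical} to a smooth model.

The paper is arranged as follows. Section \ref{Level} introduces the
varieties $Y_n$, and Section \ref{Dixon} reviews determinantal
representations. In Section \ref{Canonical} we estimate the canonical
class and rule out regular parametrizations. Section \ref{Theta} collects
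the facts that we need about theta constants, and Section \ref{Extension}
contains the extension theorem.

\section{Plane curves with level structure}\label{Level}

We work over $\C$. Fix $d\geq3$, and put $g=\binom{d-1}{2}$ and
$N=\binom{d+2}{2}$. Let $V$ be the $N$--dimensional space of ternary forms
of degree $d$, and $P$ the projective space of lines in $V$. The
discriminant $\Delta$ is an irreducible polynomial of degree $3(d-1)^2$ on
$V$. Let $V^\circ$ be the open set where $\Delta\neq0$, and let $V'$ be its
union with the set of forms defining a curve whose only singularity is a
node. Such a curve is irreducible. The complement of $V'$ has codimension
at least two, and at a nodal curve in $V'$ the function $\Delta$ is a
smoothing parameter for the node. We write $P^\circ\subset P'$ for the
corresponding open subsets of $P$.

The pairs $(C,\eta)$, with $C\in P^\circ$ and $\eta$ of exact order $n$,
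form a finite \'etale cover $Y_n^\circ$ of $P^\circ$. Let $Y_n$ be the
normalization of $P$ in this cover, and $Y'_n$ the preimage of $P'$. A hat
will denote the pullback of a variety over $P$ to $V\setminus\{0\}$.

By a theorem of Beauville \cite{B1}, the monodromy group of the family over
$P^\circ$ is $\mathrm{Sp}_{2g}(\Z)$ for even $d$, and is the stabilizer of
the theta characteristic $\OO_C(\frac{d-3}{2})$ for odd $d$. In both cases
it maps onto $\mathrm{Sp}_{2g}(\mathbb{F}_p)$ for every odd prime $p$. Hence
$Y_p$ is irreducible.

The monodromy around a nodal curve with vanishing cycle $\delta$ is
$\eta\mapsto\eta\pm\langle\eta,\delta\rangle\delta$. Thus for any prime $p$
the variety $Y'_p$ is smooth, and $Y'_p\to P'$ is ramified, with index $p$,
exactly along the reduced divisor $R$ where
$\langle\eta,\delta\rangle\neq0$. We obtain
\begin{equation}\label{hurwitz}
K_{Y'_p}=(p-1)R-NH .
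\end{equation}

\section{Determinantal representations}\label{Dixon}

Let $S$ be the vector space of symmetric $d\times d$ matrices
$M(x)=x_1M_1+x_2M_2+x_3M_3$ of linear forms. We use the following form of
Dixon's theorem.

\begin{theorem}[\cite{D}, {\cite[Proposition 4.2]{B2}}]\label{dixon}
Let $F\in V^\circ$. The theta characteristics $L$ on the curve $F=0$ with
$H^0(L)=0$ are exactly the sheaves with a resolution
\[
0\longrightarrow\OO_{\PP^2}(-2)^d\overset{M}{\longrightarrow}
\OO_{\PP^2}(-1)^d\longrightarrow L\longrightarrow0,
\qquad M\in S,\quad\det M=F .
\]
\end{theorem}

We denote this cokernel by $L_M$. Every smooth curve has a theta
characteristic without sections, because the theta constants with
half-integral characteristics have no common zero. Therefore
$\det:S\to V$ is dominant.

\begin{definition}\label{regular}
A \emph{regular parametrization of level $n$} is a dominant homogeneous
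polynomial map $\phi:W\to V$, defined on a vector space $W$, such that
\begin{enumerate}
\item the Jacobian of the generic curve $\phi(w)=0$ has a point of order
$n$ defined over $\C(W)$;
\item $\phi^{-1}(V\setminus V')$ has codimension at least two in $W$.
\end{enumerate}
\end{definition}

The two kinds of singular point in the next proof are classical, see
\cite{W}.

\begin{lemma}\label{codim}
For odd $d$, the map $\det:S\to V$ is a regular parametrization of level
two.
\end{lemma}

\begin{proof}
The bundle $L_M(-\frac{d-3}{2})$ has order exactly two, since
$\OO_C(\frac{d-3}{2})$ has sections and $L_M$ does not. This gives (1).

A point $x$ is singular on $\det M=0$ if and only if there is a subspace
$U_x\subset\ker M(x)$ of one of the following kinds:
\begin{itemize}
\item[(a)] $\dim U_x=2$;
\item[(b)] $U_x=\C v$ with $v\neq 0$, and $v^TM_iv=0$ for all $i$.
\end{itemize}
For fixed $x$, each condition defines an irreducible subvariety of $S$ of
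codimension at least three. Each of these contains a matrix for which $x$
is a node. For (a) we take a diagonal matrix. For (b), with $x=(0:0:1)$, we
take the direct sum of $x_3I_{d-3}$ and
\[
\begin{pmatrix}0&x_1&x_2\\x_1&x_3&0\\x_2&0&x_3\end{pmatrix}.
\]
Letting $x$ vary, we see that the matrices giving a singular point other
than a node have codimension at least two. They include those with
$\det M=0$.

Suppose next that there are two singular points $x\neq y$. Choose
coordinates so that $M(x)=M_1$ and $M(y)=M_2$. If $U_x\cap U_y=0$, the
linear conditions imposed on $M$ by $U_x$ and $U_y$ are independent. Such
matrices therefore have codimension at least $3+3-4=2$. Otherwise $M_1$ and
$M_2$ have a common kernel vector. This is a condition of codimension $d+1$
which depends only on the line through $x$ and $y$, so such matrices have
codimension at least $d-1\geq2$.
\end{proof}

\section{The canonical class in codimension one}\label{Canonical}

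In this section $p$ is an odd prime. Consider the vector bundle on $\PP^2$
\[
E=\OO(\tfrac{d-3}{2})\quad(d\text{ odd}),\qquad
E=\Omega^1(\tfrac d2)\quad(d\text{ even}),
\]
and let $r\in\{1,2\}$ be its rank. Then $E$ has degree $r(d-3)/2$, so its
restriction to a curve of degree $d$ has Euler characteristic zero. We have
$\chi(E(-d))=\chi(E)=r\chi_d$.

\begin{lemma}\label{vanishing}
For a general $(C,\eta)\in Y_p^\circ$ and $0<k<p$, we have
$H^0(C,E\otimes\eta^k)=0$.
\end{lemma}

\begin{proof}
The variety $Y_p^\circ$ is irreducible and has the automorphisms
$\eta\mapsto\eta^k$. It is therefore enough to find one pair for which the
assertion holds with $k=1$. Fix a smooth $C$, with Jacobian $(J,\Theta)$,
and put
\[
G=\{\xi\in J: H^0(C,E\otimes\xi)\neq0\}.
\]

We claim that $G$ is the support of an effective divisor algebraically
equivalent to $r\Theta$. For $r=1$ this is Riemann's theorem. Raynaud
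\cite{R} proved it for every semistable bundle of rank two and slope $g-1$,
so for $r=2$ we need only check semistability. The bundle $\Omega^1(1)|_C$
is the kernel of $\OO_C^3\to\OO_C(1)$. The dual of a destabilizing line
subbundle would be globally generated of degree less than $d/2$. As $C$ has
gonality $d-1$, this line bundle would be trivial, giving a linear relation
among the coordinates on $C$. This is absurd, and the claim follows.

Let $A$ be a general translate of $\OO_J(\Theta)$. Then
\[
H^0(J,[p]^*A)=\bigoplus_{\alpha\in\mathrm{Pic}^0(J)[p]}H^0(J,A\otimes\alpha).
\]
The summands are lines on which $J[p]$ acts by distinct characters, and none
of them vanishes at the origin. Hence no non-zero section of $[p]^*A$
vanishes on all of $J[p]$. Since $p^2>r$, subtracting the above divisor from
$[p]^*A$ leaves an ample bundle, which has a section. Thus some non-zero
section of $[p]^*A$ vanishes on $G$, and $G$ does not contain $J[p]$.
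Finally $0\in G$, because $H^0(\PP^2,E)\neq0$ and $H^0(\PP^2,E(-d))=0$. Some
point of exact order $p$ therefore lies outside $G$.
\end{proof}

The Riemann--Roch computation below is of the kind made for roots of line
bundles in \cite{Ch} and \cite{CEFS}.

\begin{theorem}\label{canonical}
Let $d\geq3$ and let $p$ be an odd prime. Then $K_{Y_p}-a(d,p)H$ is
$\Q$--linearly equivalent to an effective $\Q$--Weil divisor.
\end{theorem}

\begin{proof}
We may discard closed subsets of codimension two. Choose a finite cover
$T\to Y'_p$, with $T$ smooth, over whose generic point $\eta$ is represented
by a line bundle. Let $\Gamma\subset T$ run over the prime divisors on which
the curve is nodal, and let $m_\Gamma$ be the order of $\Delta$ along
$\Gamma$. Near the node the family has the equation $uv=t^{m_\Gamma}$. Let
$f:\mc C\to T$ be its crepant resolution. Over the general point of $\Gamma$
the fiber is a cycle of $m_\Gamma$ curves $C_0,\dots,C_{m_\Gamma-1}$.

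Extend $\eta$ to a line bundle $\mc H$ on $\mc C$. After a twist by
components of fibers, its multidegree over $\Gamma$ is that of a point of
$C_j$ minus a point of $C_0$, where $0\leq j<m_\Gamma$ is the class of $\eta$
in the component group $\Z/m_\Gamma$. Put $x_\Gamma=j/m_\Gamma$, a multiple
of $1/p$. The $p$--torsion points which specialize into the identity
component are those orthogonal to the vanishing cycle. Hence $x_\Gamma\neq0$
exactly when $\Gamma$ lies over $R$, and
\begin{equation}\label{pR}
\sum_{x_\Gamma\neq0}m_\Gamma\Gamma=pR
\end{equation}
on $T$.

The bundle $\mc H^p$ is trivial on the generic fiber, so $c_1(\mc H)$ is the
class of a vertical $\Q$--divisor. On a cycle of $m$ curves, a vertical
$\Q$--divisor with the above multidegree has self-intersection $-j(m-j)/m$.
Therefore
\[
f_*\bigl(c_1(\mc H)^2\bigr)=-\sum_\Gamma x_\Gamma(1-x_\Gamma)\,m_\Gamma\Gamma .
\]
By adjunction, $c_1(E)-\frac r2c_1(\omega_f)=-\frac r2f^*H$. As $\mc H$ has
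degree zero on the fibers, the Grothendieck--Riemann--Roch theorem gives
\[
c_1\bigl(Rf_*(E\otimes\mc H)\bigr)=c_1(Rf_*E)+\frac r2f_*\bigl(c_1(\mc H)^2\bigr).
\]
The singularities which we resolved are rational, so $Rf_*E$ can be computed
on the family of plane curves, from the complex
$E(-d)\boxtimes\OO(-H)\to E\boxtimes\OO$. This yields
$c_1(Rf_*E)=r\chi_dH$.

By Lemma \ref{vanishing}, $Rf_*(E\otimes\mc H)$ is a torsion sheaf placed in
degree one. The negative of its first Chern class is thus effective, that is,
\[
\frac12\sum_\Gamma x_\Gamma(1-x_\Gamma)\,m_\Gamma\Gamma-\chi_dH
\]
is an effective class. We apply this to $\eta,\eta^2,\dots,\eta^{p-1}$ and
add. Using \eqref{pR} and $\sum_{i=1}^{p-1}\frac ip(1-\frac ip)=\frac{p^2-1}{6p}$,
we find that
\[
\frac{p^2-1}{12}R-(p-1)\chi_dH
\]
is effective on $T$, and by pushing forward, on $Y'_p$. Multiplying by
$12/(p+1)$ and comparing with \eqref{hurwitz} finishes the proof.
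\end{proof}

\begin{corollary}\label{noparam}
Let $p$ be an odd prime, and suppose that $(d,p)$ is not one of the pairs
\eqref{exceptions}. Then the complete rational curves contained in $Y'_p$ do
not form a dominating family, and there is no regular parametrization of
level divisible by $p$. In particular, for $d\geq7$ the level of a regular
parametrization is a power of two.
\end{corollary}

\begin{proof}
A general member $B$ of a dominating family of complete rational curves in
the smooth variety $Y'_p$ is free, so $K\cdot B\leq-2$. On the other hand $B$
is not contained in the divisor of Theorem \ref{canonical}, so
$K\cdot B\geq a(d,p)H\cdot B\geq0$. This proves the first assertion.

A regular parametrization $\phi$ of level divisible by $p$ gives a dominant
rational map from the projective space of $W$ to $Y_p$. Since $Y'_p$ is finite
over $P'$, this map is a morphism to $Y'_p$ on the locus where
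$\phi(w)\in V'$. By condition (2), a general line lies in that locus. The
images of these lines contradict the first assertion.
\end{proof}

\section{Theta constants}\label{Theta}

From now on $d$ is odd, and $\kappa=\OO_C(\frac{d-3}{2})$. For background on
theta functions and their degenerations, see \cite{BL} and \cite{F}.

\subsection{Normalization}

Let $F\in V^\circ$. In affine coordinates, the forms $x^iy^jdx/F_y$ with
$i+j\leq d-3$ are a basis of the holomorphic differentials on $C$. Choose a
symplectic basis of $H_1(C,\Z)$. Let $\Pi$ be the matrix of $a$--periods of
these forms, and $\tau$ the normalized period matrix. A line bundle $L$ for
which $L\otimes\kappa^{-1}$ is torsion has a rational characteristic $[L]$, and
we put
\[
\vartheta(F,L)=\theta[L](0,\tau)\,\det(\Pi)^{-1/2}\,\Delta(F)^{-1/8}.
\]
By the theta transformation formula, this is independent of the choices up to
a root of unity. A suitable power of it is a regular function on the
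corresponding $\wh Y_n^\circ$. It vanishes exactly when $H^0(L)\neq0$, and it is
homogeneous in $F$ of degree
\begin{equation}\label{degree}
\frac g2-\frac{3(d-1)^2}{8}=-\frac{d^2-1}{8}.
\end{equation}

Near a nodal curve in $V'$, take the vanishing cycle as the first $a$--cycle.
Then $\Pi$ is holomorphic and invertible, and $e^{2\pi i\tau_{11}}$ is a unit
times $\Delta$. The first entry of the characteristic of $\kappa$ is $\frac12$,
because $\kappa$ is invariant under monodromy. That of $\kappa\otimes\eta$ is
$\frac12+x$ with $0\leq x<1$, where $x=0$ exactly when the cover is unramified.
The exponents of $\Delta$ in the Fourier expansion of $\vartheta$ are therefore
\begin{equation}\label{exponents}
\frac12\Bigl(l+\frac12+x\Bigr)^2-\frac18=\frac{(l+x)(l+x+1)}{2},\qquad l\in\Z .
\end{equation}

Let $dF$ be a constant volume form on $V$.

\begin{lemma}\label{dixonform}
The tensor $\vartheta(\det M,L_M)^8\,(\det^*dF)^{2}$ is a regular section of
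$\operatorname{Sym}^2\Omega^N_S$ on all of $S$.
\end{lemma}

\begin{proof}
For half-integral characteristics $\vartheta^8$ is single-valued. By
\eqref{exponents}, it is regular on $\wh Y'_2$ except for a pole of order at
most two along the ramification divisor, where $dF$ vanishes. Hence
$\vartheta^8(dF)^2$ is regular on $\wh Y'_2$. The map $M\mapsto(\det M,L_M)$
extends to a morphism from $\det^{-1}(V')$ to $\wh Y'_2$, by normality. By
Lemma \ref{codim}, the pullback of our form is regular outside codimension two,
and so everywhere.
\end{proof}

\subsection{A single-valued product}

Let $p\geq5$ be prime. Choose integers $k_1,\dots,k_4$, prime to $p$, with
$\sum k_i^2\equiv0 \pmod p$. For $p=5$ one can take $1,1,2,2$. For $p\geq7$, each
of the conics $u^2+v^2=\pm1$ has at least $p-1>4$ points over $\mathbb{F}_p$, and
hence a point with $uv\neq0$.

\begin{lemma}\label{single}
The product $\prod_{i=1}^4\vartheta(F,\kappa\otimes\eta^{k_i})$ has a
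single-valued branch $\Phi$ on $\wh Y_p^\circ$. It is a non-zero regular
function.
\end{lemma}

\begin{proof}
The product is not identically zero, by Lemma \ref{vanishing}. Let $\Theta$ be
the symmetric theta divisor defined by $\kappa$ on the relative Jacobian over
$V^\circ$. Give $\OO(\Theta)$ its standard metric, for which the canonical section
has norm $\det(\operatorname{Im}\tau)^{1/4}|\theta[\kappa\otimes\xi](0,\tau)|$ at
$\xi$. Put $\mc Z=0^*\OO(\Theta)$ and $\mc T=\OO(\Theta)\otimes\mc Z^{-1}$. There
are isometries
\[
[k]^*\mc T\cong\mc T^{k^2},\qquad \mc Z^8\cong\lambda^4,
\]
where $\lambda$ is the determinant of the Hodge bundle. The first is the theorem
of the cube, and the second is the transformation formula (see \cite{MB}).

On $\wh Y^\circ_p$, the bundle $\mc N=\eta^*\mc T$ satisfies $\mc N^{p^2}\cong\OO$
and $\mc N^{(p+1)^2}\cong\mc N$. As $p$ is odd, $\mc N^p$ is isometrically trivial.
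Hence $\bigotimes_i(k_i\eta)^*\OO(\Theta)$ is isometric to $\mc Z^4$.

Since $V^\circ$ has trivial Picard group, $\mc Z$ has a generator $z$. The units on
$V^\circ$ are the constant multiples of powers of $\Delta$. Thus $z^8$ is a
constant times $\Delta^j$ times the fourth power of the wedge of our basis of
differentials, for some $j\in\Z$. Dividing the product of the four canonical
sections by $z^4$, we obtain a regular function whose absolute value is a constant
multiple of
\[
|\Delta|^{(1-j)/2}\prod_i|\vartheta(F,\kappa\otimes\eta^{k_i})| .
\]
Along an unramified nodal divisor, each $\vartheta$ has integral order by
\eqref{exponents}. So $(1-j)/2$ is an integer, and we may divide by this power of
$\Delta$.
\end{proof}

\section{Extension to a smooth model}\label{Extension}

We first show that any degeneration of plane curves has an integral
determinantal representation whose theta constant is as large as possible.

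\begin{lemma}\label{integral}
Let $\OO$ be the local ring of a prime divisor on a smooth complex variety, with
valuation $\nu$. Let $F\in V\otimes\OO$ have non-zero reduction and
$\Delta(F)\neq0$. After replacing $\OO$ by a valuation ring over it in a finite
extension of its fraction field, there is $M\in S\otimes\OO$ such that $\det M=F$
and
\[
\nu(\vartheta(F,L))\geq\nu(\vartheta(F,L_M))
\]
whenever $L\otimes\kappa^{-1}$ is torsion.
\end{lemma}

\begin{proof}
We make finite extensions without further mention. By stable reduction for maps,
the generic curve has a model with nodal special fiber and a morphism to
$\PP^2_\OO$ extending its embedding. On the normalization of each component of the
special fiber, choose a theta characteristic without sections. Insert an
exceptional $\PP^1$ at every node, and put $\OO(1)$ on it. This is a limit square
root of the dualizing sheaf, and every such root deforms with the curve after a
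finite base change \cite{Co,CCC}. We obtain a model $\mc C$, a morphism
$\varphi:\mc C\to\PP^2_\OO$ contracting the exceptional curves, and a line bundle
$\mc L$ with a map $\mc L^2\to\omega_{\mc C/\OO}$ that is an isomorphism away from
these curves.

A section of $\mc L$ on the special fiber vanishes on the original components. It
then vanishes at two points of each exceptional curve, so it is zero. As the Euler
characteristic is zero, $\mc L$ has no cohomology on either fiber.

On each fiber, $R^1\varphi_*\mc L$ has finite support, and its space of sections is
a quotient of $H^1(\mc L)=0$. So $\mc G=\varphi_*\mc L$ is flat over $\OO$, commutes
with base change, and has one-dimensional fibers without cohomology. Beilinson's
resolution of such a sheaf takes the form
\[
0\longrightarrow\OO(-2)^d\overset{M_0}{\longrightarrow}\OO(-1)^d
\longrightarrow\mc G\longrightarrow0
\]
on $\PP^2_\OO$. By duality, the map $\mc L^2\to\omega_{\mc C/\OO}$ induces a
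symmetric map $\mc G\to\mc Ext^1(\mc G,\omega_{\PP^2})$. It is an isomorphism outside
finitely many closed points. Both sheaves have depth two at these points, so it is an
isomorphism. It lifts uniquely to an isomorphism of the resolution with its dual. As
in \cite[Theorem B]{B2}, the symmetry then gives $B\in\mathrm{GL}_d(\OO)$ such that
$M=BM_0$ is symmetric. Since $\det M$ has non-zero reduction, it is a unit times $F$,
and we rescale $M$ so that $\det M=F$. The generic fiber of $\mc L$ is $L_M$.

It remains to show that $\theta[L]/\theta[L_M]$ is bounded. This can be checked on a
small disk meeting the divisor at a general point. Choose a symplectic basis in which
the first $a$--cycles span the vanishing cycles, and the remaining pairs come from the
normalizations of the components. The block of $\operatorname{Im}\tau$ belonging to
the vanishing cycles tends to infinity as a positive definite form. The off-diagonal
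block is bounded, and the remaining block of $\tau$ tends to the period matrix of the
normalization. In particular $\operatorname{Im}\tau$ is bounded below, so every
$\theta[L](0,\tau)$ is bounded.

Because all the nodes were blown up, the quadratic form of $L_M$ is zero on the
vanishing cycles. The corresponding entries of $[L_M]$ are therefore zero, and the
entries belonging to the components are the characteristics that we chose there. Hence
$\theta[L_M](0,\tau)$ tends to the product of the theta constants of these
characteristics. This product is non-zero, since they have no sections.
\end{proof}

\begin{theorem}\label{extension}
Let $d\geq3$ be odd, let $p\geq5$ be prime, and let $\wt Y_p\to Y_p$ be a resolution
of singularities. Then
\[
H^0\bigl(\wt Y_p,\,K_{\wt Y_p}+\tfrac32(d+1)H\bigr)\neq0 .
\]
\end{theorem}

\begin{proof}
Let $X$ be the pullback of $\wt Y_p$ to $V\setminus\{0\}$. It is a
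$\C^\times$--bundle over $\wt Y_p$. By Lemma \ref{single} and \eqref{degree},
$\omega=\Phi\,dF$ is a non-zero rational $N$--form on $X$, homogeneous of degree
\[
N-\frac{d^2-1}{2}=\frac32(d+1).
\]
It thus defines a rational section of $K_{\wt Y_p}+\frac32(d+1)H$, and we have to show
that $\omega$ is regular along each prime divisor of $X$.

Let $\OO$ be the local ring of such a divisor, with uniformizer $s$ and valuation
$\nu$. Complete $s$ to \'etale coordinates $s,t_2,\dots,t_N$, and put
$\partial_1=s\,\partial/\partial s$ and $\partial_i=\partial/\partial t_i$ for
$i\geq2$. The order of $\omega$ along the divisor is the integer
\[
\nu\bigl(\Phi\cdot\det(\partial_1F,\dots,\partial_NF)\bigr)-1,
\]
where $F\in V\otimes\OO$ is the tautological form. It suffices to prove that the
valuation appearing here is positive.

Let $\OO'$ and $M\in S\otimes\OO'$ be given by Lemma \ref{integral}. We are in
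characteristic zero, so $s$ is a unit times a power of a uniformizer of $\OO'$ with
invertible exponent, and the residue field extension is separable. It follows that the
$\partial_i$ extend to derivations of $\OO'$ preserving its maximal ideal. Moreover
$\partial_1$ induces zero on the residue field of $\OO$, and hence on that of $\OO'$.
Thus all the $\partial_iM$ lie in $S\otimes\OO'$, and $\partial_1M$ reduces to zero.

Evaluating the regular tensor of Lemma \ref{dixonform} on
$\partial_1M\wedge\dots\wedge\partial_NM$ now gives
\[
\nu\bigl(\vartheta(F,L_M)^4\cdot\det(\partial_1F,\dots,\partial_NF)\bigr)>0 .
\]
By Lemma \ref{integral} we have $\nu(\Phi)\geq4\nu(\vartheta(F,L_M))$, and the theorem
follows.
\end{proof}

\begin{corollary}\label{sections}
Let $d$ be odd, let $p\geq5$ be prime, and let $\Lambda\subset P$ be a general linear
system of positive dimension and of codimension $k>3(d+1)/2$. Then the variety of pairs
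$(C,\eta)$, with $C\in\Lambda$ smooth and $\eta$ of order $p$, is irreducible and of
general type.
\end{corollary}

\begin{proof}
By Bertini's theorems, the preimage $Z$ of $\Lambda$ in $\wt Y_p$ is smooth and
irreducible, and the section of Theorem \ref{extension} does not vanish identically on
it. By adjunction, $K_Z=(K_{\wt Y_p}+kH)|_Z$. This is the sum of an effective class and
the big class $(k-\frac32(d+1))H|_Z$.
\end{proof}

\begin{remark}
The space $P$ has dimension $d(d+3)/2$, so the linear systems in Corollary
\ref{sections} account for all but $O(d)$ of the parameters of a plane curve. For fixed
$p$, the coefficient $a(d,p)$ grows like $\frac{p-2}{p+1}d^2$. Theorem \ref{canonical}
therefore suggests that no linear conditions are needed at all when $d$ is large. Our
extension argument does not give this, since it applies only to a product of exactly
four theta constants.
\end{remark}

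\end{document}
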